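\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the radius of self-repellent polymeric fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ mutually repelling beads in $\R^d$, joined by a network of Gaussian springs of spectral dimension $s$. The Flory--Cates formula predicts a radius $N^\nu$ with $\nu=(s+2)/(s(d+2))$. Below the upper critical dimension, we prove that it holds for all such networks if and only if $d\le s$. For $d\ge2$ and $2d/(d+2)<s<d$, the exponent is not a function of $s$ and $d$ at all. Indeed, for a $b$-ary tree with strong repulsion, the upper and lower exponents are
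\[
\frac1d\left(1+\frac{\log(1/\Delta_d)+o(1)}{\log b}\right)\quad\text{as } b\to\infty,
\]
where $\Delta_d$ is the optimal density of sphere packings in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a good solvent swells because its monomers repel each other. For a linear chain, Flory~\cite{flory} estimated the swelling by balancing elastic energy against a mean-field repulsion. Cates~\cite{cates84,cates85} extended the estimate to \textit{polymeric fractals}, which are flexible molecules with an arbitrary self-similar connectivity. In his theory the connectivity enters only through the \textit{spectral dimension}. Numerical work indicates that Flory-type exponents are often only approximate; see~\cite{rosa}. This leaves two questions. When is the formula exact? When it is not, does the spectral dimension still determine the exponent? This paper answers the first question and gives a negative answer to the second.

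Beyond linear chains, the closest rigorous results concern molecules that are crowded into a space of low dimension. Mueller and Neuman~\cite{mn-manifold} studied the elastic manifolds of Kantor, Kardar and Nelson~\cite{kkn}. They found the Flory radius, up to logarithms, for a surface with values in $\R$, and gave bounds when the dimension of the range is at most that of the domain. They point out that a range of higher dimension looks much harder. Bovier, Hartung and den Hollander~\cite{bhh} showed that the optimal configurations of a self-repellent binary branching random walk on $\R$ spread over a distance of order $2^{2n/3}$ in $n$ generations. Regular trees in $\R^3$ are known as \textit{dendrimers}. For these, simulations and experiments with a few generations suggest the compact exponent $1/3$; see~\cite{murat,scherrenberg}.

A \textit{network} is a set $V$ of $N$ beads with symmetric spring constants $c_{xy}\ge0$ that make it connected. Its Laplacian is $Lf(x)=\sum_yc_{xy}(f(x)-f(y))$. Let $\PP$ be the Gaussian law of $u\colon V\to\R^d$, modulo translations, with density proportional to $\exp(-\frac12\langle u,Lu\rangle)$. For $\beta>0$, set
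\begin{equation}\label{E:Q}
\cH(u)=\#\big\{\{x,y\}:x\ne y,\ |u_x-u_y|<1\big\},\qquad
Z=\E\big[e^{-\beta\cH}\big],\qquad \frac{d\Q}{d\PP}=\frac{e^{-\beta\cH}}{Z}.
\end{equation}
We measure size by the \textit{radius of gyration}
\[
R=\Big[\frac1N\sum_{x}|u_x-\bar u|^2\Big]^{1/2},\qquad \bar u=\frac1N\sum_xu_x .
\]
Write $p_t=e^{-tL}$, and let $\lambda_1$ be the smallest positive eigenvalue of $L$. A sequence of networks with $N\to\infty$ has \textit{spectral dimension} $s>0$ if, for some constants $c,C>0$,
\begin{equation}\label{E:spec}
\lambda_1\ge cN^{-2/s},\qquad ct^{-s/2}\le p_t(x,x)\le Ct^{-s/2}\quad\text{for } x\in V,\ 1\le t\le N^{2/s}.
\end{equation}
The prediction of Cates is $R\approx N^{\nu_F}$ with
\begin{equation}\label{E:cates}
\nu_F=\frac{s+2}{s(d+2)} .
\end{equation}
It is meant to apply below the upper critical dimension, that is, when $\nu_F>1/s-1/2$.

Our most precise result concerns trees. Let $\T_n$ be the $b$-ary tree with $N=b^n$ leaves. The leaves have height $0$ and the root has height $n$. An edge between heights $j-1$ and $j$ is said to have \textit{level} $j$, and its spring constant is
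\[
\kappa_j=b^{j(1-2/s)} .
\]
Thus the root is at the origin, and the increments along the edges are independent centered Gaussian vectors with covariance $\kappa_j^{-1}I$. The leaves then form a network of spectral dimension $s$, for every $b\ge2$; see Lemma~\ref{L:tree}. We denote by $\Q_n$, $Z_n$ and $R_n$ the measure, the partition function and the radius for this network. Let $\Delta_d$ be the optimal density of packings of $\R^d$ by equal balls, and recall that $\Delta_d<1$ for $d\ge2$.

\begin{theorem}[Trees]\label{T:tree}
Let $d\ge2$ and $2d/(d+2)<s<d$, so that $\theta=1+2/d-2/s\in(0,1)$. For every $\varepsilon>0$ there are $b_0$ and $c>0$ with the following property. If $b\ge b_0$ and $\beta\ge b$, there are numbers $r_0=1/2,r_1,r_2,\dots$ such that, for all $n\ge1$,
\begin{equation}\label{E:ratio}
(1-\varepsilon)\Big(\frac b{\Delta_d}\Big)^{1/d}\le\frac{r_n}{r_{n-1}}\le(1+\varepsilon)\Big(\frac b{\Delta_d}\Big)^{1/d}
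\end{equation}
and
\[
\Q_n\big(c\,r_n\le R_n\le10\,r_n\big)\ge1-3\exp\big(-N^\theta\big).
\]
\end{theorem}

Consequently, the upper and lower limits of $\log r_n/\log N$ are both of the form
\begin{equation}\label{E:nu}
\frac1d\left(1+\frac{\log(1/\Delta_d)+o(1)}{\log b}\right),\qquad b\to\infty .
\end{equation}
For large $b$ they lie strictly between the compact value $1/d$ and the Flory value $\nu_F$. Taking $b_1$ large, $b_2$ much larger, and $\beta\ge b_2$, we obtain two sequences of networks with the same $s$, $d$ and $\beta$ but different exponents. So no correction of~\eqref{E:cates} that involves only $s$ and $d$ can hold in general.

Our second theorem identifies the range in which~\eqref{E:cates} is always correct.

\begin{theorem}[All $s$ and $d$]\label{T:main}
Let $d\ge1$ and $s>0$.
\begin{enumerate}
\item[(i)] Suppose $d\le s$. Put $\ell=1$ if $d<s$ and $\ell=\log N$ if $d=s$. For every sequence of networks of spectral dimension $s$ and every $\beta>0$, there are $c,C>0$ such that, for large $N$,
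\[
\Q\big(c\,\ell^{-1/d}N^{\nu_F}\le R\le C\ell^{1/2}N^{\nu_F}\big)\ge1-2e^{-N}.
\]
\item[(ii)] Let $\nu>\max\{1/d,\,1/s-1/2\}$. If $b$ is large enough, then for every $\beta>0$ we have $\Q_n(R_n\le N^\nu)\to1$ as $n\to\infty$.
\end{enumerate}
In particular, below the upper critical dimension, $\log R/\log N\to\nu_F$ in probability for all sequences of spectral dimension $s$ if and only if $d\le s$.
\end{theorem}

Part (i) uses the scheme of Mueller and Neuman~\cite{mn-manifold,mn-star}, in the form given for the radius of gyration by Chen, Kuzgun, Mueller and Xia~\cite{ckmx}. There, a Cameron--Martin shift and Jensen's inequality bound $Z$ from below, and the Cauchy--Schwarz inequality rules out small radii. A general network has no linear function to use as a shift, so we use a random one.

\begin{lemma}\label{L:Z}
In the setting of Theorem~\ref{T:main}(i), $\log Z\ge-C\ell\cF$, where $\cF=N^{2-d\nu_F}$.
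\end{lemma}

For $d>s$ we have $\cF=o(N)$, so an error of order $N$ in $\log Z$ is too large. We therefore compare a tree with its own self-repellent subtrees. Call a sample of $\Q_j$, including its internal vertices, a \textit{cluster} of height $j$. Let $\rad$ be the largest distance from one of its vertices to its root. The cost of joining $b$ clusters to a new root is
\[
F_j=\log\big(Z_{j-1}^b/Z_j\big).
\]
Next, place $m$ independent clusters of height $j$ with their roots at $x_1,\dots,x_m$. Let $\cH'$ count those pairs in $\cH$ whose members lie in different clusters, and put
\[
\Psi_j(x_1,\dots,x_m)=-\log\E\big[e^{-\beta\cH'}\big].
\]
The function $\Psi_j$ is nonnegative and translation invariant. It is also \textit{superadditive}: if the points are divided into groups, then $\Psi_j$ is at least the sum of its values on the groups.

Fix $\gamma\ge1/d$ with $\theta:=1+2\gamma-2/s>0$, and fix $1<q\le\Lambda$. A sequence $r_0=1/2,r_1,\dots$ is \textit{admissible} if $qb^\gamma\le r_j/r_{j-1}\le\Lambda b^\gamma$. For such a sequence, we set
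\[
W_j=\kappa_jr_j^2\ge\tfrac14b^{\theta j}
\]
and consider the condition
\begin{equation}\tag{$U_j$}
\Q_j\big(\rad\le r_j-\tfrac12\big)\ge\tfrac12 .
\end{equation}
Note that $(U_0)$ always holds.

\begin{lemma}\label{L:rad}
There are $b_0,c,C>0$, depending only on $d,s,\gamma,q,\Lambda$, with the following property. Suppose that $b\ge b_0$, $n\ge1$, the sequence $r_0,\dots,r_n$ is admissible, and $(U_j)$ holds for $j<n$. Then, for all $t>0$,
\[
\Q_n\big(\rad>r_n/4+t\big)\le Cb^{1/d}r_{n-1}/t+\exp(-b^{cn}).
\]
\end{lemma}

The last lemma says that clusters behave like hard spheres at every height.

\begin{lemma}\label{L:spheres}
Let $d,s,\theta$ be as in Theorem~\ref{T:tree}, and let $\varepsilon>0$ satisfy $(1-\varepsilon)\Delta_d^{-1/d}>1$. There are $\alpha\in(0,1/2)$ and $b_0$ such that, for $b\ge b_0$ and $\beta\ge b$, some sequence $r_0=1/2,r_1,\dots$ satisfies~\eqref{E:ratio}, all the conditions $(U_j)$, and
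\begin{align}
F_j&\le bW_j,&&j\ge1,\label{E:F}\\
\Psi_j(x,y)&\ge b^{(1+\theta)/2}W_j\quad\text{if }|x-y|<2(1-\alpha)r_j,&&j\ge0.\label{E:core}
\end{align}
\end{lemma}

Section~\ref{S:proof} derives the two theorems from these lemmas and then proves the lemmas. Section~\ref{S:disc} gives examples and describes what remains open. Two elementary facts are proved in the appendix.

\section{Proof of the main results}\label{S:proof}

We write $B(x,r)$ for an open ball, $|A|$ for the volume of $A\subset\R^d$, and $\omega_d=|B(0,1)|$. In all statements about trees, $b$ is large, and the constants $c,C$ do not depend on $b$, $\beta$ or the height. The symbol $o(\cdot)$ refers to $b\to\infty$, uniformly in $\beta$ and the height. Condition~\eqref{E:ratio} is admissibility with
\begin{equation}\label{E:par}
\gamma=1/d,\qquad q=(1-\varepsilon)\Delta_d^{-1/d},\qquad\Lambda=(1+\varepsilon)\Delta_d^{-1/d}.
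\end{equation}

A \textit{forest} of height $n$ consists of $m$ copies of $\T_n$. Their roots $X=(X_1,\dots,X_m)$ have an arbitrary prior law, independent of the Gaussian increments, and the joint law is weighted by $e^{-\beta\cH}$. We write $\Q$ for the resulting probability measure. Its partition function is
\[
Z_n^me^{-G},\qquad\text{where } G=-\log\E\big[e^{-\Psi_n(X)}\big].
\]
A single tree is a forest with $m=1$ and $G=0$. Let $N_l=mb^{n-l}$ be the number of vertices of height $l$. Let $|e|$ be the length in $\R^d$ of an edge $e$, and let $D_l^2$ be the average of $|e|^2$ over the $N_{l-1}$ edges of level $l$.

\begin{lemma}\label{L:spring}
Suppose that $\theta<1$, that $r_0,\dots,r_n$ is admissible, that~\eqref{E:F} holds for $j\le n$, and that $G\le mbW_n$. Then, for $n\ge1$,
\[
\Q\big(D_l\le5r_l\text{ for all }1\le l\le n\big)\ge1-2\exp(-bW_n).
\]
\end{lemma}

\begin{proof}
The numbers $N_{j-1}W_j$ decrease at least by a factor $2$ when $j$ increases by one, because $\Lambda^2b^{\theta-1}\le1/2$. Discard all interactions except those within subtrees of height $l-1$. This gives
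\[
\E^{\Q}\exp\big(\tfrac14\kappa_lN_{l-1}D_l^2\big)
\le\frac{2^{dN_{l-1}/2}Z_{l-1}^{N_{l-1}}}{Z_n^me^{-G}}
=2^{dN_{l-1}/2}\exp\Big(G+\sum_{j=l}^nN_jF_j\Big)\le e^{4N_{l-1}W_l}.
\]
By Markov's inequality, $\Q(D_l>5r_l)\le\exp(-N_{l-1}W_l)$. Now sum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
We may assume that $\varepsilon$ is small. Take the sequence of Lemma~\ref{L:spheres}, and let $R'$ be the radius of gyration of the $b$ children of the root. On the event in Lemma~\ref{L:spring}, Minkowski's inequality gives
\[
R'-10r_{n-1}\le R_n\le10r_n .
\]
Suppose $R'\le c_0r_n$. Then at least $3b/4$ children lie in a ball of radius $2c_0\Lambda b^{1/d}r_{n-1}$. For a small constant $c_0$, this ball holds at most $b/4$ points at mutual distance at least $r_{n-1}$. Hence there are at least $b/4$ disjoint pairs of children at distance less than $r_{n-1}$. By superadditivity and~\eqref{E:core}, the positions of the children satisfy
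\[
\Psi_{n-1}\ge\tfrac b4\,b^{(1+\theta)/2}W_{n-1}\ge2bW_n .
\]
Therefore $\Q_n(R'\le c_0r_n)\le\exp(F_n-2bW_n)\le\exp(-bW_n)$. Since $r_{n-1}=o(r_n)$ and $bW_n\ge N^\theta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) We have $\cF=N^{1-2/s+2\nu_F}$, and $\cF\ge N$ because $d\le s$. Expanding $u$ in eigenfunctions shows that $\lambda_1NR^2$ is at most a chi-square variable with $d(N-1)$ degrees of freedom. So
\[
\Q(R\ge r)\le Z^{-1}2^{dN/2}\exp\big(-cN^{1-2/s}r^2\big).
\]
If $R\le r$ and $r\ge1$, then at least $3N/4$ beads lie in a ball of radius $2r$. Cover this ball by $Cr^d$ disjoint cubes of diameter less than $1$. The Cauchy--Schwarz inequality gives $\cH\ge cN^2r^{-d}-N/2$, whence
\[
\Q(R\le r)\le Z^{-1}\exp\big(-c\beta N^2r^{-d}+\beta N/2\big).
\]
By Lemma~\ref{L:Z}, the first bound is at most $e^{-N}$ when $r$ is a large multiple of $\ell^{1/2}N^{\nu_F}$. The second is at most $e^{-N}$ when $r$ is a small multiple of $\ell^{-1/d}N^{\nu_F}$.

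(ii) Choose $\gamma$ with $\max\{1/d,1/s-1/2\}<\gamma<\nu$, and put $r_j=\frac12(2b^\gamma)^j$. Since $b^{1/d}r_{n-1}=o(r_n)$, Lemma~\ref{L:rad} with $t=r_n/4$ proves $(U_n)$ for all $n$ by induction. With $t=nr_n$ it then gives $\Q_n(R_n>(n+1)r_n)\to0$. This suffices once $b^{\nu-\gamma}>2$.

The last assertion follows because $\nu_F>1/d$ exactly when $d>s$.
\end{proof}

\subsection{A random shift---Proof of Lemma~\ref{L:Z}}

For any $f\colon V\to\R^d$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{E:CM}
-\log Z\le\tfrac12\langle f,Lf\rangle+\beta\,\E\big[\cH(u+f)\big].
\end{equation}
Put $T=N^{2/s}$ and $a=(1+s/d)/2$. Below, $t$ runs over those numbers $T,T/2,T/4,\dots$ that are at least $1$. We average~\eqref{E:CM} over a centered Gaussian field $f$, independent of $u$, whose $d$ coordinates are independent and have covariance
\[
N^{2\nu_F}\sum_t(t/T)^a\,t^{s/2}\,p_t .
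\]
By~\eqref{E:spec}, $\tr(Lp_t)\le Ct^{-1}\tr p_{t/2}\le CNt^{-1-s/2}$. Hence
\[
\E\langle f,Lf\rangle\le C\cF\sum_t(t/T)^{a-1}\le C\ell\cF .
\]

For the second term, fix $x$ and let $A_t=\{y:p_t(x,y)>\frac c2t^{-s/2}\}$, with $c$ as in~\eqref{E:spec}. This set has at most $Ct^{s/2}$ elements. If $y\notin A_t$, then $p_t(x,x)+p_t(y,y)-2p_t(x,y)\ge ct^{-s/2}$. Each coordinate of $f_x-f_y$ then has variance at least $cN^{2\nu_F}(t/T)^a$. So the pair $\{x,y\}$ is counted in $\cH(u+f)$ with probability at most $CN^{-d\nu_F}(t/T)^{-ad/2}$.

Classify $y$ by the largest $t$ for which $y\notin A_t$. The class of $t$ has at most $Ct^{s/2}$ members, since it lies in $A_{2t}$ unless $t=T$. At most $C$ beads belong to no class. Thus
\[
\E\big[\cH(u+f)\big]\le CN+C\cF\sum_t(t/T)^{(s-ad)/2}\le C\ell\cF ,
\]
which proves the lemma. \qed

\subsection{The excluded volume---Proof of Lemma~\ref{L:rad}}\label{S:volume}

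We work with an arbitrary forest of height $n$, since this generality is needed later. Assume that $r_0,\dots,r_n$ is admissible and that $(U_j)$ holds for $j<n$. Let
\[
\cO_j=\bigcup_yB(u_y,3r_j),
\]
where $y$ runs over all vertices. For an edge $e$ of level $j$, with upper end $p$ and lower end $v$, put $a_e=\dist(u_p,\R^d\setminus\cO_{j-1})$. Then
\begin{equation}\label{E:blocked}
B(u_p,a_e)\subset\cO_{j-1}.
\end{equation}
Finally, set $\delta=b^{-\min\{\theta,\gamma\}/4}$.

\medskip\noindent\textbf{An edge reaches little beyond the nearest vacancy.} We claim that
\begin{equation}\label{E:edge}
\Q\big(|e|>a_e+t\big)\le\exp\big(-\kappa_jt^2/8\big)\qquad\text{for }t\ge\delta r_j .
\end{equation}
Write $r=r_{j-1}$ and $\kappa=\kappa_j$. Condition on the positions of all vertices outside the subtree of $v$. Among the points at distance at least $3r$ from all of them, let $z$ be nearest to $u_p$. Then $a:=|z-u_p|\le a_e$.

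The conditional law of $u_v-u_p$ and of the shape of the subtree is the product of a Gaussian law and $\Q_{j-1}$, weighted by a factor that is at most $1$. This factor equals $1$ if $u_v\in B(z,r)$ and the shape has $\rad\le r-1/2$. By $(U_{j-1})$, the conditional probability that $|e|>a+t$ is therefore at most
\[
\frac{2\int_{|y|>a+t}e^{-\kappa|y|^2/2}\,dy}{\omega_dr^d\,e^{-\kappa(a+r)^2/2}}
\le C\Big(\frac{a+t}r\Big)^de^{-\kappa t(a+t)/4}.
\]
Here we used $t\ge2r$ and $x:=\kappa t^2\ge b^{\theta/2}/4\ge1$. Put $w=(a+t)/t\ge1$. Since $W_j\ge1$, we have $t/r\le\Lambda b^\gamma\sqrt x$. The bound is thus at most $C(b^\gamma w\sqrt x)^de^{-xw/4}\le e^{-x/8}$, which proves~\eqref{E:edge}.

Call an edge of level $j\le l$ \textit{$l$-bad} if $|e|>a_e+\delta2^{j-l}r_l$. Along a line of ancestors, the allowances $\delta2^{j-l}r_l$ add up to at most $2\delta r_l$. Moreover,
\[
\kappa_j(\delta2^{j-l}r_l)^2\ge\tfrac14b^{\theta j/2+\gamma(l-j)},
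\]
and there are at most $2b^lN_l$ edges of level at most $l$. So~\eqref{E:edge} gives
\begin{equation}\label{E:bad}
\E^\Q\big[\#\{l\text{-bad edges}\}\big]\le N_l\exp(-b^{cl}),\qquad1\le l\le n .
\end{equation}

\medskip\noindent\textbf{A covering of $\cO_l$.} For a bounded open set $O$ and $\rho\ge1$, let $O^{(\rho)}$ be the union of the balls $B(x,\rho a)$ over all $B(x,a)\subset O$. Lemma~\ref{L:dilate} states that $|O^{(\rho)}|\le\rho^d|O|$. Call a vertex an \textit{$l$-anchor} if it has height at least $l$ or is the lower end of an $l$-bad edge. For all integers $K,J\ge1$ there is $M=M(K,J)$ such that, for $1\le l\le n$,
\begin{equation}\label{E:cover}
\cO_l\subset\cO_{l-1}^{(1+1/K)}\ \cup\bigcup_{J\le i<l}\cO_{l-1-i}^{(1+i^2)}\ \cup\bigcup_{l\text{-anchors }w}B(u_w,Mr_l).
\end{equation}

To see this, start at any vertex $y$, of height $j_0$ say, and climb to the first $l$-anchor $w$. Let $e_j$ be the edge of level $j$ on this path, and let $p_j$ be its upper end. Put $S_j=4r_l+\sum_{j_0<i\le j}a_{e_i}$. None of these edges is $l$-bad, so $B(u_y,3r_l)\subset B(u_{p_j},S_j)$. Define $\tau_j=K$ if $l-j<J$, and $\tau_j=(l-j)^{-2}$ otherwise.

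If $a_{e_j}\ge\tau_jS_{j-1}$ for some $j$, then $S_j\le(1+1/\tau_j)a_{e_j}$. By~\eqref{E:blocked} and the inclusion $\cO_{j-1}\subset\cO_{l-1}$, the ball $B(u_y,3r_l)$ then lies in one of the first two terms of~\eqref{E:cover}. If there is no such $j$, then every $S_j$ is at most $4r_l\prod_i(1+\tau_i)\le Mr_l$, and the ball lies in $B(u_w,Mr_l)$. This proves~\eqref{E:cover}.

\medskip\noindent\textbf{The volume of $\cO_l$.} Put $V_l=N_lr_l^d$, so that $V_{l-1}\le q^{-d}V_l$. Since $q>1$, we can choose $K$ and $J$ with
\[
\Big(\frac{1+1/K}q\Big)^d+\sum_{i\ge J}(1+i^2)^dq^{-d(i+1)}<1 .
\]
By~\eqref{E:bad}, the expected number of $l$-anchors is at most $3N_l$. Also, $|\cO_0|\le CV_0$. Taking expected volumes in~\eqref{E:cover}, we obtain by induction
\begin{equation}\label{E:volume}
\E^\Q|\cO_l|\le CV_l,\qquad0\le l\le n .
\end{equation}
Let $a_j^*$ be the largest $a_e$ at level $j$. By~\eqref{E:blocked}, $\omega_d(a_j^*)^d\le|\cO_{j-1}|$, and hence
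\begin{equation}\label{E:amax}
\E^\Q\sum_{j\le l}a_j^*\le CV_{l-1}^{1/d},\qquad 1\le l\le n.
\end{equation}
For a single tree, $V_{n-1}^{1/d}=b^{1/d}r_{n-1}$. If it has no $n$-bad edge, then $\rad\le2\delta r_n+\sum_{j\le n}a_j^*$. Lemma~\ref{L:rad} now follows from~\eqref{E:bad}, \eqref{E:amax} and Markov's inequality. \qed

\subsection{Absence of stray vertices}

From now on the parameters are those in~\eqref{E:par}. To place groups of clusters side by side at no cost, we must control every vertex of each group. The next lemma gives this control.

\begin{lemma}\label{L:stray}
Consider a forest of height $n\in\{k,k+1\}$ that satisfies the hypotheses of Lemma~\ref{L:spring}, and assume $(U_j)$ for $j<n$. Let $\sigma>0$ be such that
\[
N_k\le b,\qquad r_k=o(\sigma),\qquad N_kr_k^d\le C\sigma^d,\qquad r_n\le C\sigma .
\]
Let $\cC$ be an open ball or cube of diameter at most $C\sigma$ that contains the roots almost surely. Suppose that the expected number of vertices of height $k$ outside $\cC$ is $o(N_k)$. Then, for each fixed $\eta>0$, with probability $1-o(1)$ every vertex is within distance $\eta\sigma$ of $\cC$.
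\end{lemma}

\begin{proof}
Fix $I$ and $M$, and let $\max\{0,k-I\}\le l\le k$. We first show that
\begin{equation}\label{E:anchors}
\E^\Q\Big|\bigcup_{l\text{-anchors }w}B(u_w,Mr_l)\setminus\cC\Big|=o(\sigma^d).
\end{equation}
By~\eqref{E:bad}, the expected number of anchors of height different from $l$ is $o(N_l)$. By Lemma~\ref{L:spring}, with probability $1-o(1)$ the average distance from a vertex of height $l$ to its ancestor of height $k$ is at most $10r_k$. It follows that the expected number of anchors farther than $\sqrt{r_k\sigma}$ from $\cC$ is $o(N_l)$. Their balls have expected volume $o(V_l)=o(\sigma^d)$. All other balls lie within distance $o(\sigma)$ of $\cC$. This proves~\eqref{E:anchors}.

Next, put $y_l=\sigma^{-d}\,\E^\Q|\cO_l\cup\cC|$. We apply Lemma~\ref{L:dilate} to $\cO_{l-1}\cup\cC$ and use~\eqref{E:cover}, \eqref{E:volume} and~\eqref{E:anchors}. For any fixed $K,J$ and for $\max\{0,k-I\}<l\le k$, this gives
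\[
y_l\le(1+1/K)^dy_{l-1}+C\sum_{i\ge J}(1+i^2)^dq^{-di}+o(1),
\]
where $C$ does not depend on $K$ or $J$. If $k\ge I$, then $y_{k-I}\le\sigma^{-d}|\cC|+Cq^{-dI}$ by~\eqref{E:volume}. If $k<I$, then $y_0\le\sigma^{-d}|\cC|+o(1)$ by~\eqref{E:anchors}. Iterate at most $I$ times. Let $b\to\infty$, then $K,J\to\infty$, and then $I\to\infty$. We obtain
\begin{equation}\label{E:outside}
\E^\Q|\cO_k\setminus\cC|=o(\sigma^d).
\end{equation}

Finally, fix $I$ and $\xi>0$. With probability $1-o(1)$, there is no $n$-bad edge and $|\cO_k\setminus\cC|<\omega_d(\xi\sigma)^d$. On this event, every ball of radius $\xi\sigma$ inside $\cO_k$ meets $\cC$. By~\eqref{E:blocked}, for each edge $e$ either $a_e\le\xi\sigma$, or every point of $B(u_p,a_e)$ is within $2\xi\sigma$ of $\cC$. In both cases, descending along $e$ increases the distance to $\cC$ by at most $2\xi\sigma$ plus the allowance of $e$. We use this bound at the levels above $k-I$, and the bound $a_e\le a_j^*$ at the other levels. Every vertex is then within
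\[
2(I+1)\xi\sigma+2\delta r_n+\sum_{j\le k-I}a_j^*
\]
of $\cC$. By~\eqref{E:amax}, the last sum has expectation at most $Cq^{-I}\sigma$. Choosing first $I$ large and then $\xi$ small completes the proof.
\end{proof}

\subsection{Clusters as hard spheres---Proof of Lemma~\ref{L:spheres}}

We construct the sequence by induction. The small constant $\alpha$ is chosen in Step~2 and depends only on $d$ and $\varepsilon$. At height $0$ we have $\Psi_0(x,y)=\beta\ge b$ for $|x-y|<1$, so~\eqref{E:core} holds. Assume that all assertions hold up to height $k$, and put
\[
\kappa=\kappa_{k+1},\qquad r_*=(b/\Delta_d)^{1/d}r_k,\qquad h=b^{1/(2d)}r_k,\qquad W=\kappa r_*^2 .
\]
Then $W$ is a constant multiple of $b^\theta W_k$. In particular, each of $\log b$, $|\log(\kappa h^2)|$ and $\kappa r_*h$ is $o(W)$. In contrast, the penalty $H=b^{(1+\theta)/2}W_k$ in~\eqref{E:core} satisfies $W=o(H)$.

We treat the clusters of height $k$ as a gas, and divide space into cubes of side $h$. This use of cubes and corridors is a classical device; see Lebowitz and Penrose~\cite{lp}.

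\medskip\noindent\textbf{Step 1: The pressure in one cube.} Let $X_1,X_2,\dots$ be independent and uniform in a cube of side $h$. For integers $m\ge0$ and for $\mu\le2W$, define
\[
G(m)=-\log\E\big[e^{-\Psi_k(X_1,\dots,X_m)}\big],\qquad\Pi(\mu)=\max_{m\ge0}\big(\mu m-G(m)\big),
\]
with $G(0)=0$. Put $\bar m=\Delta_dh^d/(\omega_dr_k^d)=\Delta_d\sqrt b/\omega_d$.

By the definition of $\Delta_d$, the cube holds at most $m_+=(1+o(1))(1-\alpha)^{-d}\bar m$ points at mutual distance at least $2(1-\alpha)r_k$. So any $m$ points in it contain at least $(m-m_+)/2$ disjoint pairs at smaller distance. Superadditivity and~\eqref{E:core} give $G(m)\ge H(m-m_+)/2$. Since $W=o(H)$, the maximum defining $\Pi(\mu)$ exists, and every maximizer is at most $(1+o(1))m_+$.

Conversely, the cube contains $m_-=(1-o(1))\bar m$ points at mutual distance at least $2(1+1/b)r_k$ and at distance at least $r_k$ from its boundary. Suppose that each $X_i$ is within $r_k/b$ of the $i$th point and that each cluster has $\rad\le r_k-1/2$. Then the clusters do not interact. By $(U_k)$, we get $G(m_-)\le C\bar m\log b=o(\bar mW)$.

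Thus $\Pi$ is convex, nondecreasing and $C\bar m$-Lipschitz. It vanishes for $\mu\le0$, and
\begin{equation}\label{E:Pi}
\bar m\mu-o(\bar mW)\le\Pi(\mu)\le(1-\alpha)^{-d}\bar m\mu+o(\bar mW),\qquad0\le\mu\le2W .
\end{equation}

\medskip\noindent\textbf{Step 2: The choice of $r_{k+1}$.} Let $\Gamma=h(\mathbb Z+\frac12)^d$. For $0\le t\le2r_*$, set
\[
\mu_t(z)=\frac\kappa2\big(t^2-|z|^2\big),\qquad\Phi(t)=\frac{b\kappa t^2}2-\sum_{z\in\Gamma}\Pi\big(\mu_t(z)\big).
\]
At most $C\sqrt b$ terms of the sum are nonzero. We have $\omega_d\bar m/h^d=b/r_*^d$, so~\eqref{E:Pi} and a Riemann sum approximation give
\[
\frac{2\Phi(xr_*)}{bW}=x^2-\frac2{d+2}x^{d+2}+O(\alpha)+o(1),\qquad0\le x\le2 .
\]
The polynomial has its unique maximum at $x=1$. Let $r$ be a maximizer of $\Phi$, and put
\[
r_{k+1}=(1+\alpha/2)\,r,\qquad\zeta=\kappa r^2/2 .
\]
We fix $\alpha$ so small that, for large $b$, both $r/r_*$ and $r_{k+1}/r_*$ lie in $[1-\varepsilon,1+\varepsilon]$. This gives~\eqref{E:ratio} at height $k+1$, and $\zeta$ is comparable to $W$. Note that $r$ is defined by the exact pressure $\Pi$. For this reason the error $O(\alpha)$ does not enter the next two steps, and does not accumulate along the induction.

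\medskip\noindent\textbf{Step 3: An upper bound for $F_{k+1}$.} We claim that
\begin{equation}\label{E:upper}
F_{k+1}\le\Phi(r)+o(bW).
\end{equation}
Since $r$ is an interior maximizer, the one-sided derivatives of $\Pi$ satisfy
\[
\sum_z\Pi'_-(\mu_r(z))\le b\le\sum_z\Pi'_+(\mu_r(z)).
\]
Both one-sided derivatives at $\mu$ are integers that attain the maximum defining $\Pi(\mu)$. Switch from the left derivative to the right derivative, one $z$ at a time. In this way we find maximizers $m_z$, equal to zero for $|z|>r$, with $b\le\sum_zm_z\le b+C\bar m$. For these,
\begin{equation}\label{E:trial}
\sum_z\Big(G(m_z)+\frac\kappa2|z|^2m_z\Big)=\zeta\sum_zm_z-\sum_z\Pi(\mu_r(z))=\Phi(r)+o(bW).
\end{equation}

Fix $\eta\in(0,1)$, and let $\cC_z$ be the cube of side $h$ centered at $(1+\eta)z$. Take $m_z\ge1$ independent clusters of height $k$ with uniform roots in $\cC_z$. Since $G(m_z)\le\zeta m_z\le m_zbW_k$, Lemma~\ref{L:stray} applies to the corresponding forest, with $n=k$ and $\sigma=h$. It gives
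\[
\E\big[e^{-\beta\cH'};\ \text{all vertices are within }\eta h/4\text{ of }\cC_z\big]\ge\tfrac12e^{-G(m_z)} .
\]
Deleting clusters can only increase the left side. We delete some so that exactly $b$ remain in total, and assign the children of the root of $\T_{k+1}$ to the cubes accordingly.

The cubes are at distance at least $\eta h$ from each other and at least $\eta h/2$ from the origin. So, on the events above, different groups are more than distance $1$ from each other and from the root. For $|z|\le r$, the Gaussian density of a child on $\cC_z$ is at least
\[
h^{-d}\exp\Big(-\frac\kappa2|z|^2-C\eta W-o(W)\Big).
\]
Multiplying these bounds and using~\eqref{E:trial}, we get $F_{k+1}\le\Phi(r)+C\eta bW+o(bW)$. As $\eta$ is arbitrary, \eqref{E:upper} follows. Since $\Phi(r)\le b\zeta\le bW_{k+1}/2$, this also proves~\eqref{E:F} at height $k+1$.

\medskip\noindent\textbf{Step 4: A matching bound for one or two trees.} Take either one root at $p_1$, or two roots at $p_1$ and $p_2$, each with $b$ children. Let $x_i$ be the position of child $i$ and $p(i)$ the position of its parent. Before weighting, the $x_i$ are independent, with Gaussian densities $g_i$ centered at $p(i)$. Let $Q_z$ be the cube of side $h$ centered at $z\in\Gamma$, and put
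\[
\mu(z)=\max\big\{0,\ \max_j\mu_r(z-p_j)\big\}.
\]
For any Borel sets $A_i\subset\R^d$,
\begin{equation}\label{E:dual}
\E\big[e^{-\Psi_k(x)};\ x_i\in A_i\text{ for all }i\big]
\le\exp\Big(\sum_z\Pi(\mu(z))\Big)\prod_i\sum_zh^de^{-\mu(z)}\sup_{Q_z\cap A_i}g_i .
\end{equation}
Indeed, sum over the assignments of the children to the cubes, and bound each density by its supremum. If $m_z$ children are assigned to $Q_z$, then by superadditivity the integral of $e^{-\Psi_k}$ over the cubes is at most $\prod_zh^{dm_z}e^{-G(m_z)}$. Now use $G(m_z)\ge\mu(z)m_z-\Pi(\mu(z))$.

For $y\in Q_z$ we have
\[
\mu(z)+\frac\kappa2|y-p(i)|^2\ge\frac\kappa2\max\{r,|y-p(i)|\}^2-o(W).
\]
Summing over $z$ costs a factor of at most $C\sqrt b$, and $|\log(\kappa h^2)|=o(W)$. With $r'=(1+\alpha/4)r$, the $i$th factor of the product in~\eqref{E:dual} is therefore at most
\begin{equation}\label{E:factor}
e^{-\zeta+o(W)}\ \text{ if }A_i=\R^d,\qquad e^{-(1+\alpha/2)\zeta+o(W)}\ \text{ if }A_i=\R^d\setminus B(p(i),r').
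\end{equation}

\medskip\noindent\textbf{Step 5: Proof of $(U_{k+1})$.} Take one root at the origin, and fix $\eta>0$. By~\eqref{E:dual} and~\eqref{E:factor}, the $\Q_{k+1}$-probability that at least $\eta b$ children lie outside $B(0,r')$ is at most
\[
2^b\exp\Big(F_{k+1}-\Phi(r)-\tfrac12\alpha\eta b\zeta+o(bW)\Big).
\]
This is $o(1)$ by~\eqref{E:upper}. Hence the expected number of children outside $B(0,r')$ is $o(b)$. We apply Lemma~\ref{L:stray} with $n=k+1$, $\sigma=r_*$ and $\cC=B(0,r')$. It shows that $\rad\le(1+\alpha/3)r\le r_{k+1}-1/2$ with probability $1-o(1)$.

\medskip\noindent\textbf{Step 6: Proof of~\eqref{E:core}.} For two roots, comparing partition functions gives
\[
e^{-\Psi_{k+1}(p_1,p_2)}\le e^{2F_{k+1}}\,\E\big[e^{-\Psi_k(x)}\big].
\]
Write $\Pi_j(z)=\Pi(\mu_r(z-p_j))$. Since $\Pi$ is nondecreasing, $\Pi(\mu(z))=\Pi_1(z)+\Pi_2(z)-\min_j\Pi_j(z)$. Each $p_j$ is within $Ch$ of $h\mathbb Z^d$, so the Lipschitz bound on $\Pi$ gives $\sum_z\Pi_j(z)=b\zeta-\Phi(r)+o(bW)$. Combining this with~\eqref{E:upper}, \eqref{E:dual} and~\eqref{E:factor}, we find
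\[
\Psi_{k+1}(p_1,p_2)\ge\sum_z\min\{\Pi_1(z),\Pi_2(z)\}-o(bW).
\]
Suppose that $|p_1-p_2|<2(1-\alpha)r_{k+1}$, so that $|p_1-p_2|\le2(1-\alpha/2)r$. At least $c\sqrt b$ points $z\in\Gamma$ lie within $\alpha r/4$ of the midpoint of $p_1$ and $p_2$. At each of them, $\mu_r(z-p_j)\ge\alpha\zeta/4$ for $j=1,2$. By~\eqref{E:Pi},
\[
\Psi_{k+1}(p_1,p_2)\ge cbW\ge b^{(1+\theta)/2}W_{k+1},
\]
where the last inequality uses $\theta<1$.

All error terms above are uniform in $k$ and $\beta$, so one value of $b_0$ serves for every step. This completes the induction. \qed

\section{Discussion}\label{S:disc}

\begin{remark}[Other interactions]\label{R:other}
On trees we let only the leaves repel each other, in order to have a network satisfying~\eqref{E:spec}. One may instead penalize all close pairs of vertices, or all close pairs of equal height as in~\cite{bhh}. The proofs of Theorems~\ref{T:tree} and~\ref{T:main}(ii) cover both choices without change. The sets $\cO_j$ are built from all vertices, Step~3 keeps the clusters away from the root, and the upper bounds on partition functions only discard interactions.
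\end{remark}

\begin{example}[Dendrimers]
For $s=2$ all spring constants equal $1$, and $\T_n$ is a self-repellent branching random walk. Theorem~\ref{T:tree} applies in every dimension $d\ge3$. By Hales's theorem~\cite{hales}, $\Delta_3=\pi/\sqrt{18}$. For large $b$, the scale $r_n$ of a dendrimer in $\R^3$ therefore grows by a factor close to $1.105\,b^{1/3}$ per generation. The exponent~\eqref{E:nu} is approximately $1/3+0.100/\log b$, whereas $\nu_F=2/5$.
\end{example}

\begin{example}[Sierpi\'nski graphs]
Bounds of the form~\eqref{E:spec} are standard for finite Sierpi\'nski gasket and carpet graphs; see~\cite{dkn} and the references there. The gasket has $s=2\log3/\log5$. For $d=1$, Theorem~\ref{T:main}(i) gives $R\asymp N^{\log15/\log27}$.
\end{example}

\begin{remark}
Theorem~\ref{T:tree} requires a large branching number and strong repulsion. It bounds the upper and lower exponents for each such $b$, but does not show that they coincide. We do not know whether the binary tree in $\R^3$ also has an exponent strictly between $1/3$ and $2/5$. Theorem~\ref{T:main} does not prevent~\eqref{E:cates} from being exact for particular networks with $d>s$, such as the linear chain in the plane.
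\end{remark}

\appendix
\section{Unions of balls and the spectrum of the tree}

The first fact is well known; we include its short proof.

\begin{lemma}\label{L:dilate}
If $O\subset\R^d$ is bounded and open and $\rho\ge1$, then $|O^{(\rho)}|\le\rho^d|O|$.
\end{lemma}

\begin{proof}
By inner regularity, it is enough to treat finitely many balls $B(x_i,a_i)\subset O$. Assign each point $y$ of $\bigcup_iB(x_i,\rho a_i)$ to the smallest index that minimizes $|y-x_i|-\rho a_i$. This partitions the union into sets $A_i\subset B(x_i,\rho a_i)$. By the triangle inequality, each nonempty $A_i$ is star-shaped about $x_i$. So the contracted set $x_i+(A_i-x_i)/\rho$ lies in $A_i\cap B(x_i,a_i)$. The contracted sets are thus disjoint subsets of $O$, of total volume $\rho^{-d}\sum_i|A_i|$.
\end{proof}

\begin{lemma}\label{L:tree}
For fixed $b\ge2$ and $s>0$, the leaves of $\T_n$ form a sequence of networks of spectral dimension $s$.
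\end{lemma}

\begin{proof}
Integrating out an internal vertex is the star--mesh transformation, which preserves connectedness and nonnegativity of the spring constants. So the leaves form a network. Let $P_j$ be the operator that averages over the leaves of each subtree of height $j$. Each coordinate of the field on the leaves has covariance $\sum_{j=1}^n\kappa_j^{-1}b^{j-1}P_{j-1}$. On the range of $P_{k-1}-P_k$, the Laplacian therefore has the eigenvalue
\[
\lambda^{(k)}=\Big(\sum_{j=1}^kb^{2j/s-1}\Big)^{-1}\asymp b^{-2k/s}.
\]
Hence $\lambda_1\asymp N^{-2/s}$, and
\[
p_t(x,x)=b^{-n}+(b-1)\sum_{k=1}^nb^{-k}e^{-t\lambda^{(k)}}\asymp t^{-s/2},\qquad1\le t\le N^{2/s},
\]
with constants that depend only on $b$ and $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{flory} Flory, P.J.: Principles of Polymer Chemistry. Cornell University Press, Ithaca (1953)

\bibitem{cates84} Cates, M.E.: Statics and dynamics of polymeric fractals. Phys. Rev. Lett. \textbf{53}, 926--929 (1984)

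\bibitem{cates85} Cates, M.E.: Brownian dynamics of self-similar macromolecules. J. Physique \textbf{46}, 1059--1077 (1985)

\bibitem{rosa} Rosa, A., Everaers, R.: Computer simulations of randomly branching polymers: annealed vs.\ quenched branching structures. arXiv:1610.03000 (2016)

\bibitem{mn-manifold} Mueller, C., Neuman, E.: Self-repelling elastic manifolds with low dimensional range. arXiv:2203.00065 (2022)

\bibitem{kkn} Kantor, Y., Kardar, M., Nelson, D.R.: Tethered surfaces: statics and dynamics. Phys. Rev. A \textbf{35}, 3056--3071 (1987)

\bibitem{bhh} Bovier, A., Hartung, L., den Hollander, F.: Self-repellent branching random walk. arXiv:2407.15533 (2024)

\bibitem{murat} Murat, M., Grest, G.S.: Molecular dynamics study of dendrimer molecules in solvents of varying quality. Macromolecules \textbf{29}, 1278--1285 (1996)

\bibitem{scherrenberg} Scherrenberg, R., et al.: The molecular characteristics of poly(propyleneimine) dendrimers as studied with small-angle neutron scattering, viscosimetry, and molecular dynamics. Macromolecules \textbf{31}, 456--461 (1998)

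\bibitem{mn-star} Mueller, C., Neuman, E.: The radius of a self-repelling star polymer. arXiv:2306.01537 (2023)

\bibitem{ckmx} Chen, L., Kuzgun, S., Mueller, C., Xia, P.: On the radius of self-repellent fractional Brownian motion. arXiv preprint (2023)

\bibitem{lp} Lebowitz, J.L., Penrose, O.: Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition. J. Math. Phys. \textbf{7}, 98--113 (1966)

\bibitem{hales} Hales, T.C.: A proof of the Kepler conjecture. Ann. of Math. \textbf{162}, 1065--1185 (2005)

\bibitem{dkn} Dembo, A., Kumagai, T., Nakamura, C.: Cutoff for lamplighter chains on fractals. arXiv:1711.02788 (2017)

\end{thebibliography}
\end{document}
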